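\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sgrp}[1]{\mathfrak{S}_{#1}}
\newcommand{\sct}{\operatorname{sct}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}

\begin{document}

\title[Counting composition tableaux]{Counting composition tableaux, truncated shapes and the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

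\begin{abstract}
Standard composition tableaux index bases of the $0$-Hecke modules that realize quasisymmetric Schur functions, and no analogue of the hook-length formula is known for them.
We prove that counting them is $\SP$-complete, and we determine exactly which order patterns of the parts are responsible.
Consider the shapes whose pattern lies in a given permutation class.
If all of them become strictly increasing once a bounded number of rows is deleted, then their tableaux can be counted in polynomial time by means of Pfaffians.
For every other class the problem is $\SP$-complete.
The starting point is a formula for the number of tableaux in terms of a Demazure atom.
Our method also shows that counting standard Young tableaux of truncated shapes is $\SP$-complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW-1} split the Schur function $s_\lambda$ into quasisymmetric Schur functions, one for each rearrangement $\alpha$ of $\lambda$.
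Correspondingly, the standard Young tableaux of shape $\lambda$ split into standard composition tableaux of the shapes $\alpha$.
These tableaux are the saturated chains in an analogue of Young's lattice \cite{BLvW}, and they form a basis of a $0$-Hecke module whose characteristic is the quasisymmetric Schur function \cite{TvW}.
Much is known about the structure of these modules \cite{CKNO, Konig}, but little about their dimensions.

Write $\sct(\alpha)$ for the number of standard composition tableaux of shape $\alpha$.
The sum of these numbers over the rearrangements of $\lambda$ is given by the hook-length formula \cite{FRT}.
Tewari and van Willigenburg \cite{TvW-2} point out that nothing similar is known for the individual summands, and that large prime factors make a product formula unlikely.
Large primes do not exclude a determinant or a Pfaffian, as skew shapes show.
We therefore ask: is there any efficient formula for $\sct(\alpha)$, and if not, for which shapes is there one?

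We prove that computing $\sct(\alpha)$ from the diagram of $\alpha$ is $\SP$-complete, already when $\alpha$ is a partition with distinct parts.
Thus, unless $\FP=\SP$, there is no product, determinant, Pfaffian or other formula that can be evaluated in polynomial time.
On the other hand, the tableaux of a strictly increasing shape are shifted standard tableaux in disguise, and these do have a product formula \cite{Thrall}.
Our main result, Theorem~\ref{thm:dichotomy}, says that this is essentially the only tractable order of the parts.
Restrict $\alpha$ by requiring its pattern to lie in a permutation class $\cC$.
If there is a $k$ such that every member of $\cC$ becomes increasing after deleting at most $k$ entries, then $\sct(\alpha)$ can be computed in polynomial time.
\emph{For every other class $\cC$, computing $\sct(\alpha)$ is $\SP$-complete.}

The proof also settles the complexity of a second family of tableaux.
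A truncated shape is a Young diagram with a piece cut from one of its two side corners.
Product formulas for special truncations were found by Adin, King and Roichman \cite{AKR} and by Panova \cite{Panova-truncated}, and truncated shifted shapes were related to composition tableaux in \cite{TvW}.
See \cite{AR} for a survey.
In Theorem~\ref{thm:fibonacci hard} we show that counting standard Young tableaux of truncated shapes is $\SP$-complete.
This sharpens the theorems of Brightwell and Winkler \cite{BW} on linear extensions of arbitrary posets and of Dittmer and Pak \cite{DP} on posets of dimension two.

Panova \cite{Panova-unary} recently proved that Kostka numbers and Littlewood--Richardson coefficients are $\SP$-complete for unary input.
Our problem is of a different kind, since it concerns standard content, for which Kostka numbers are easy.
Our reductions use no gadgets.
We continue $\sct(\alpha)$ to a rational function of the parts, and find the permanent in its residues at points where some of the parts are negative.
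Working modulo many small primes goes back to \cite{BW}.
Arenas, Schild and Subercaseaux \cite{ASS} also interpolate a rational function and pass to a limit, in their hardness proofs for counting orderings of graphs.

\smallskip
\noindent {\bf Outline of the article.}
Section~\ref{sec:prelims} fixes notation.
In Section~\ref{sec:atoms} we express $\sct(\alpha)$ through a Demazure atom (Theorem~\ref{thm:formula}) and obtain explicit formulas for three families of shapes.
Section~\ref{sec:pfaffians} contains the polynomial-time algorithm, Theorem~\ref{thm:algorithm}.
In Section~\ref{sec:permanent}, which is independent of Section~\ref{sec:pfaffians}, we reduce the permanent to each of the three families.
Section~\ref{sec:dichotomy} shows that every class not covered by the algorithm contains one of these families, and deduces Theorem~\ref{thm:dichotomy}.

\section{Preliminaries}\label{sec:prelims}
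We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$.
For a sequence $z$ of length $\ell$ and $v\in\sgrp{\ell}$, we put $z_v=(z_{v(1)},\dots,z_{v(\ell)})$.
The coefficient of $x^\gamma$ in $P$ is $[x^\gamma]P$.

\subsection{Patterns}
The \emph{pattern} of an integer sequence $z=(z_1,\dots,z_\ell)$ is the permutation $w=\pat(z)$ such that, for $i<j$, we have $w(i)<w(j)$ if and only if $z_i<z_j$.
Thus two equal entries form an inversion.
A \emph{permutation class} is a set of permutations that contains the patterns of all subsequences of its members.
The \emph{defect} of $z$ is the least number of entries whose deletion leaves a strictly increasing sequence.
It depends only on $\pat(z)$.

Three classes will play a special role.
\begin{enumerate}
\item The \emph{decreasing} permutations $\ell\cdots 21$.
\item The \emph{two-block} permutations $(b+1)\cdots(b+a)\,1\cdots b$, where $a,b\geq 0$.
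\item The \emph{Fibonacci} permutations, obtained from the identity by interchanging $i$ and $i+1$ for all $i$ in a set $Q$ with no two consecutive elements.
\end{enumerate}

\subsection{Tableaux}
Let $\alpha=(\alpha_1,\dots,\alpha_\ell)$ be a composition of $N=|\alpha|$.
Its diagram has $\alpha_i$ left-justified cells in row $i$, counted from the top.
A \emph{standard composition tableau} \cite{HLMvW-1} of shape $\alpha$ is a bijective filling $\tau$ of the diagram with $1,\dots,N$ such that
\begin{enumerate}
\item the rows decrease from left to right,
\item the first column increases from top to bottom,
\item whenever $i<j$ and $\tau(i,c)>\tau(j,c+1)$, the cell $(i,c+1)$ exists and $\tau(i,c+1)>\tau(j,c+1)$.
\end{enumerate}
For example, $\sct(3,2)=3$, and the tableaux are
\[
\ytableausetup{mathmode,boxsize=1.1em,centertableaux}
\ytableaushort{321,54}\qquad \ytableaushort{432,51}\qquad \ytableaushort{431,52}\ .
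\]

A \emph{growth sequence} of shape $\alpha$ builds the diagram one cell at a time, each row from left to right, starting the rows in order from bottom to top.
Numbering the cells $N,N-1,\dots,1$ as they appear identifies growth sequences with fillings that satisfy the first two conditions.
The third condition becomes the following \emph{priority rule}: a row that has been started may not be extended while some row above it has the same length.

The number of all growth sequences of shape $\beta$ is
\begin{equation}\label{eq:g}
g(\beta)=\frac{|\beta|!}{\prod_{r=1}^{\ell}(\beta_r-1)!\,(\beta_1+\dots+\beta_r)}.
\end{equation}
This is the hook formula for linear extensions of a tree, and it also counts standard immaculate tableaux \cite{BBSSZ}.
We put $g(\beta)=0$ if some $\beta_r\leq 0$, and regard $g$ as the linear functional $x^\beta\mapsto g(\beta)$ on Laurent polynomials in $x_1,\dots,x_\ell$.

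A \emph{truncated shape} is a set of cells $\{(i,j): \mu_i<j\leq\lambda_i\}$, where $\lambda_1\geq\dots\geq\lambda_\ell>\mu_\ell\geq\dots\geq\mu_1=0$.
Up to transposition, these are truncated shapes in the sense of \cite{AKR, Panova-truncated}.
A standard Young tableau of such a shape is a bijective filling with $1,2,\dots$ that increases along rows and down columns.

\subsection{Key polynomials and Demazure atoms}
Let $s_i$ interchange $x_i$ and $x_{i+1}$, and define
\[
\partial_i=\frac{1-s_i}{x_i-x_{i+1}},\qquad D_i=\partial_i\,x_i,\qquad E_i=D_i-1=x_{i+1}\partial_i,\qquad B_i=\partial_i\,x_{i+1}.
\]
Here $\partial_i\,x_j$ means multiplication by $x_j$ followed by $\partial_i$.
These operators commute with multiplication by functions symmetric in $x_i,x_{i+1}$.
For $\gamma\in\bZ^\ell$, the \emph{key polynomial} $\kappa_\gamma$ and the \emph{Demazure atom} $A_\gamma$ both equal $x^\gamma$ if $\gamma$ is weakly decreasing.
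They are determined in general by $\kappa_{s_i\gamma}=D_i\kappa_\gamma$ and $A_{s_i\gamma}=E_iA_\gamma$ for $\gamma_i>\gamma_{i+1}$.

We use two standard facts \cite{RS}.
First, $D_i\kappa_\gamma=\kappa_\gamma$ if $\gamma_i\leq\gamma_{i+1}$.
Second, $x^\gamma$ has coefficient $1$ in $\kappa_\gamma$, and every exponent $\nu$ of $\kappa_\gamma$ satisfies $\nu\geq\gamma$ in dominance order.
That is, $\nu-\gamma$ has sum zero and nonnegative partial sums.

Put
\[
V=\prod_{1\leq i<j\leq \ell}(1-x_i/x_j)=x^{-\rho}\Delta(x),\qquad \Delta(x)=\prod_{i<j}(x_j-x_i),
\]
where $\rho=(0,1,\dots,\ell-1)$.
Directly from the definitions,
\begin{equation}\label{eq:conjugate}
E_i(x^\rho P)=x^\rho B_iP.
\end{equation}
For an interval $I\subseteq[\ell]$, let $V_I$ be the part of $V$ with $i,j\in I$.
Let $E_I$ be the product of the $E_i$ along a reduced word for the longest element of $\sgrp{I}$.
Then
\begin{equation}\label{eq:longest}
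V_I\,E_IP=(-1)^{\binom{|I|}{2}}\sum_{v\in\sgrp{I}}\sgn(v)\,P(x_v).
\end{equation}
Indeed, reversing the variables turns the $B_i$ into the operators $-D_j$, and then \eqref{eq:conjugate} turns \eqref{eq:longest} into Weyl's formula for the longest product of the $D_j$.

The following duality is due to Fu and Lascoux \cite{FL}.
We include a proof in our conventions.

\begin{lemma}\label{lem:duality}
Let $\langle P,P'\rangle=[x^0]\,PP'V$.
Then $\langle\kappa_\gamma,A_\beta\rangle$ is $1$ if $\gamma=-\beta$, and $0$ otherwise.
\end{lemma}
\begin{proof}
The quotient $V/(1-x_i/x_{i+1})$ is fixed by $s_i$, and
$(1-x_i/x_{i+1})D_iP=s_iP-(x_i/x_{i+1})P$.
Hence $D_i$ is self-adjoint.

Suppose that $\beta$ is weakly decreasing and $\langle\kappa_\gamma,x^\beta\rangle\neq0$.
All exponents of $V$ dominate $0$, so $\gamma\leq-\beta$.
Let $\gamma^+$ and $\gamma^-$ be the decreasing and increasing rearrangements of $\gamma$.
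By self-adjointness, $\langle x^{\gamma^+},\kappa_{\beta'}\rangle\neq0$ for a rearrangement $\beta'$ of $\beta$, so $\beta^-\leq\beta'\leq-\gamma^+$.
Reversing coordinates gives $-\beta\leq\gamma^-\leq\gamma$.
Thus $\gamma=-\beta$, and in this case the pairing is $1$.

In general, if $\beta_i>\beta_{i+1}$, then $\langle\kappa_\gamma,A_{s_i\beta}\rangle=\langle E_i\kappa_\gamma,A_\beta\rangle$.
Here $E_i\kappa_\gamma$ is $\kappa_{s_i\gamma}-\kappa_\gamma$ if $\gamma_i>\gamma_{i+1}$, and $0$ otherwise.
The lemma follows by induction.
\end{proof}

\subsection{Counting problems}
A shape is always given by its diagram, so its parts are written in unary.
The numbers of tableaux defined above are then functions in $\SP$.
A restriction of such a function to a set of inputs is called \emph{$\SP$-complete} if it is $\SP$-hard under polynomial-time Turing reductions.

Valiant \cite{Valiant} proved that computing the permanent of an $n\times n$ matrix $M$ of zeros and ones is $\SP$-hard.
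Since $0\leq\per(M)\leq n!$, this number is determined by its residues modulo any $n^2$ primes.
To prove hardness it therefore suffices to compute $\per(M)$ modulo $p$, in time polynomial in $p$, for all primes $p$ exceeding some polynomial in $n$.

\section{Composition tableaux and Demazure atoms}\label{sec:atoms}
The priority rule is the Pieri rule for key polynomials, a special case of \cite{HLMvW-2}.
Let $e_r$ denote the $r$-th unit vector.

\begin{lemma}\label{lem:pieri}
We have $(x_1^{-1}+\dots+x_\ell^{-1})\,\kappa_\gamma=\sum_r\kappa_{\gamma-e_r}$, where $r$ runs over the indices such that $\gamma_i\neq\gamma_r$ for all $i<r$.
\end{lemma}
\begin{proof}
Let $\gamma$ be weakly decreasing, and let $r,\dots,s$ be a maximal block of equal entries.
Then $\kappa_{\gamma-e_r}=D_r\cdots D_{s-1}x^{\gamma-e_s}=(x_r^{-1}+\dots+x_s^{-1})x^\gamma$, which proves this case.
Now suppose that the lemma holds for some $\gamma$ with $\gamma_i>\gamma_{i+1}$, and apply $D_i$.
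The $i$-th entry of $\gamma-e_r$ is at least the next one, so $D_i\kappa_{\gamma-e_r}=\kappa_{s_i(\gamma-e_r)}$.
Moreover, $s_i$ carries the first occurrence of each value in $\gamma$ to its first occurrence in $s_i\gamma$.
So the lemma holds for $s_i\gamma$.
\end{proof}

\begin{theorem}\label{thm:formula}
For every composition $\alpha$, we have $\sct(\alpha)=g(V A_\alpha)$.
\end{theorem}
\begin{proof}
Encode the stage of a growth sequence at which rows $r,\dots,\ell$ have been started, with lengths $L_r,\dots,L_\ell$, by $\kappa_{(1-L_r,\dots,1-L_\ell)}(x_r,\dots,x_\ell)$.
By Lemma~\ref{lem:pieri}, multiplication by $x_r^{-1}+\dots+x_\ell^{-1}$ sums over the extensions that the priority rule permits.
Starting row $r-1$ prepends a largest entry $0$ to the index, which does not change the polynomial.
Therefore
\begin{equation}\label{eq:cauchy}
\sum_{\alpha}\sct(\alpha)\,\kappa_{\one-\alpha}=\prod_{r=1}^{\ell}\frac{1}{1-x_r^{-1}-\dots-x_\ell^{-1}}=\sum_\beta g(\beta)\,x^{\one-\beta},
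\end{equation}
with both sums over compositions of length $\ell$.
The second equality is the same computation with monomials and without the priority rule.
Pair \eqref{eq:cauchy} with $A_{\alpha-\one}=x^{-\one}A_\alpha$ and apply Lemma~\ref{lem:duality}.
\end{proof}

Identity \eqref{eq:cauchy} is a relative of Lascoux's nonsymmetric Cauchy identity \cite{FL, Lascoux}.
As an example, $\sct(3,2)=g(3,2)-g(4,1)=4-1$.

\begin{corollary}\label{cor:two families}
If $\alpha$ is weakly decreasing, then $\sct(\alpha)=g(Vx^\alpha)$.
If $\alpha$ has the two-block pattern $(b+1)\cdots(b+a)\,1\cdots b$, then
\[
\sct(\alpha)=g\Bigl(\prod_{i\leq a<j}(1-x_i/x_j)\sum_{v\in\sgrp{a}\times\sgrp{b}}\sgn(v)\,x^{\alpha_v}\Bigr).
\]
\end{corollary}
\begin{proof}
In the first case $A_\alpha=x^\alpha$.
In the second case $A_\alpha=E_IE_Jx^{\alpha^+}$, where $I=[a]$ and $J=[a+b]\setminus I$, and we apply \eqref{eq:longest} twice.
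\end{proof}

For $b=0$, comparison with the product formula for shifted tableaux \cite{Thrall} gives the classical identity
\begin{equation}\label{eq:schur}
\sum_{v\in\sgrp{h}}\sgn(v)\prod_{r=1}^h\frac{1}{\phi_{v(1)}+\dots+\phi_{v(r)}}=\prod_{i}\frac1{\phi_i}\prod_{i<j}\frac{\phi_j-\phi_i}{\phi_j+\phi_i}.
\end{equation}

\subsection{Fibonacci patterns and truncated shapes}
Let $z$ be a strictly increasing composition of length $\ell$, and let $Q\subseteq[\ell-1]$.
Turn the diagram of $z$ upside down.
Align row $i$ with row $i+1$ if $i\in Q$, and indent it one step further if $i\notin Q$.
The result is a truncated shape, which we call $z^Q$.
For $z=(1,2,3)$, the shapes $z^{\{2\}}$ and $z^{\emptyset}$ are
\[\ydiagram{3,2,1+1}\qquad\text{and}\qquad\ydiagram{3,1+2,2+1}\ .
\]
For $v\in\sgrp{\ell}$ and $\varepsilon\in\{0,1\}$, put
\begin{equation}\label{eq:c fibonacci}
c_v^\varepsilon=\sgn(v)\prod_{i\in Q}\Bigl(\frac{\prod_{r\leq i}x_r}{\prod_{r:\,v(r)\leq i}x_r}-\varepsilon\Bigr).
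\end{equation}

\begin{theorem}\label{thm:fibonacci formula}
The number of standard Young tableaux of shape $z^Q$ is $g\bigl(\sum_vc_v^0x^{z_v}\bigr)$.
If $Q$ has no two consecutive elements, and $\alpha$ is obtained from $z$ by interchanging $z_i$ and $z_{i+1}$ for each $i\in Q$, then $\sct(\alpha)=g\bigl(\sum_vc_v^1x^{z_v}\bigr)$.
\end{theorem}
\begin{proof}
Write $L_i$ for the current length of row $i$ in a growth sequence.
Let $\cG(Q)$ be the set of growth sequences of shape $z$ in which, from the moment row $i$ is started, $L_i\leq L_{i+1}$ if $i\in Q$ and $L_i<L_{i+1}$ if $i\notin Q$.
Numbering the cells in order of appearance identifies $\cG(Q)$ with the standard Young tableaux of shape $z^Q$.

We count $\cG(Q)$ by the method of \cite{GV}.
Let $o_r=|\{i\in Q:i<r\}|$, and represent a started row $r$ by a particle at position $L_r+o_r$.
The $r$-th exponent of the monomial $c^0_vx^{z_v}$ is $z_{v(r)}+o_{v(r)}-o_r$.
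So $g(\sum_vc_v^0x^{z_v})$ counts growth sequences in which the final positions are a rearrangement of the distinct numbers $z_j+o_j$, each weighted by the sign of the rearrangement.
At the first moment when two particles meet, exchange their subsequent moves.
This is a sign-reversing involution, so only sequences without meetings survive.
A new particle appears weakly to the left of all earlier ones, and particles move by unit steps.
Hence in a surviving sequence the particles stay in order, and the survivors are exactly the members of $\cG(Q)$.

Next consider a growth sequence of shape $\alpha$ that obeys the priority rule, and let $i<j$.
Once row $i$ has been started, the inequality $L_i\geq L_j$ persists if it ever holds.
So if $\alpha_i<\alpha_j$, then $L_i<L_j$ throughout.
If $i\in Q$, then rows $i$ and $i+1$ have the same positive length at some first moment, and $L_i\geq L_{i+1}$ from then on.
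For each $i\in Q$, exchange the moves of these two rows after that moment.
We obtain a member of $\cG(Q)$ in which, for every $i\in Q$, rows $i$ and $i+1$ have the same positive length at some time.

Conversely, perform the same exchange on such a member of $\cG(Q)$.
In the result, two started rows can have equal lengths only if they are rows $i$ and $i+1$ with $i\in Q$, and then the upper one is extended first.
So the priority rule holds, and we have a bijection.
By inclusion and exclusion,
\[
\sct(\alpha)=\sum_{Q'\subseteq Q}(-1)^{|Q\setminus Q'|}\,|\cG(Q')|.
\]
The first assertion, applied to each $Q'$, now gives the second.
\end{proof}

The two shapes pictured above have $7$ and $2$ standard Young tableaux, so $\sct(1,3,2)=5$.

\section{Shapes of bounded defect and Pfaffians}\label{sec:pfaffians}
In this section $k$ is fixed, and $\alpha$ has length $\ell$ and defect at most $k$.
We write $VA_\alpha$ as a linear combination of polynomially many determinants, and then evaluate $g$ on each of them.

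A \emph{slide} is a product of operators with consecutive increasing or decreasing indices, such as $E_{j-1}\cdots E_i$ or $E_i\cdots E_{j-1}$.
We think of it as moving one position across the others in $\{i,\dots,j\}$, starting from $i$ or from $j$, respectively.

\begin{lemma}\label{lem:factorization}
There is an interval $I$ with $|I|\geq\ell-k$ such that $A_\alpha=XE_IYx^{\alpha^+}$, where $X$ and $Y$ are products of at most $2k$ slides in the operators $E_i$.
These data can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $w=\pat(\alpha)$.
Arrange the rows in order of decreasing $w$, and pass to the arrangement $1,\dots,\ell$ by adjacent swaps, never swapping a pair twice.
The pairs swapped are those $i<j$ with $\alpha_i<\alpha_j$.
So the corresponding product of the $E_i$ takes $x^{\alpha^+}$ to $A_\alpha$.

Write $i\prec j$ if $i<j$ and $w(i)>w(j)$.
This is a partial order, and it consists of the pairs that stand in the same order in the first and last arrangements.
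The set $J$ of rows of a longest strictly increasing subsequence of $\alpha$ is an antichain.
Let $J^-$ be the set of rows lying below a member of $J$ in this order, and let $J^+$ consist of the rows in neither $J^-$ nor $J$.
Both $J^-$ and $J^-\cup J$ are order ideals.

We proceed in three stages.
First bring the rows into groups $J^-,J,J^+$ without changing the order within any group.
This takes one slide for each row outside $J$.
Next sort each group increasingly.
This reverses $J$, which gives the factor $E_I$, and takes at most one slide for each other row.
Finally merge the groups, again with one slide for each row outside $J$.
A pair could be swapped twice only in the first and third stages.
It would then be comparable under $\prec$, with its smaller member in the later group, contrary to the ideal property.
\end{proof}

\subsection{Kernels}
For a Laurent polynomial $H(x;y)$ in two sets of $\ell$ variables, define an operator by
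\[
\cK_HP=V^{-1}\sum_{v\in\sgrp{\ell}}\sgn(v)\,H(x;x_v)\,P(x_v).
\]
The kernels $H$ that occur below are variants of the double Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS}.
We write $B_i^x$ and $B_i^y$ for $B_i$ acting on the two sets of variables.

\begin{lemma}\label{lem:kernels}
We have $E_i\cK_H=\cK_{B_i^xH}$ and $\cK_HE_i=\cK_{B_i^yH}$.
Furthermore, $E_I=\cK_{H_I}$, where
\[
H_I=(-1)^{\binom{|I|}2}\prod_{i<j,\ \{i,j\}\not\subseteq I}(1-x_i/y_j).
\]
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ denote antisymmetrization in $y$ followed by division by $\Delta(y)$.
Then $\cK_HP$ is $x^\rho\,\mathcal{S}(H(x;y)P(y))$ evaluated at $y=x$.
The image of $\mathcal{S}$ is symmetric in $y$, and $E_i$ commutes with symmetric functions.
So the first identity follows from \eqref{eq:conjugate}.
Since $\mathcal{S}s_i=-\mathcal{S}$, we have $\mathcal{S}(P'\,\partial_iP)=\mathcal{S}(P\,\partial_iP')$, all operators acting on $y$.
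Taking $P'=y_{i+1}H$ gives the second identity.

If $H_I(x;x_v)\neq0$, then $v(j)\geq j$ for $j\notin I$, and $v(j)\geq\min I$ for $j\in I$.
This forces $v\in\sgrp{I}$.
For such $v$ we have $H_I(x;x_v)=(-1)^{\binom{|I|}2}V/V_I$, so the last identity is \eqref{eq:longest}.
\end{proof}

Put $\bar y_r=1/y_{\ell+1-r}$.
A direct calculation shows that $B_i^y$ acts on the variables $\bar y$ as $B_{\ell-i}$.
A \emph{run} of a sequence is a maximal block of equal consecutive terms.
By a \emph{simple product of order $m$} we mean
\[
\prod_{r=1}^\ell F_r(x_r)\,G_r(\bar y_r),
\]
where the $F_r$ and $G_r$ are rational polynomials of degree at most $\ell$ with nonzero constant terms, and each of the sequences $(F_r)$ and $(G_r)$ has at most $m$ runs.

\begin{lemma}\label{lem:slide}
Fix $m$.
A slide in the operators $B_i^x$, or in the operators $B_i^y$, takes a simple product of order $m$ to a linear combination of simple products of order $3m$.
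This combination can be computed in polynomial time.
\end{lemma}
\begin{proof}
By symmetry we may work with $x$.
Let $h_d$ be the complete homogeneous symmetric polynomial in $x_i,\dots,x_j$.
We have
\begin{align*}
B_{j-1}\cdots B_i\,(x_i^d)&=\begin{cases}(-1)^{j-i}&\text{if }d=0,\\ x_i\cdots x_j\,h_{d-1-j+i}&\text{if }d\geq1,\end{cases}\\
B_i\cdots B_{j-1}\,(x_j^d)&=(-1)^{j-i}h_d.
\end{align*}
The first formula holds because the operator equals $\partial_{j-1}\cdots\partial_i\,x_{i+1}\cdots x_j$.
The second follows by iterating $B_r(1-tx_{r+1})^{-1}=-(1-tx_r)^{-1}(1-tx_{r+1})^{-1}$.

Suppose first that the slide starts at $s\in\{i,j\}$, and that all other positions in $\{i,\dots,j\}$ carry the same polynomial $F$.
The factors in these variables are then $\prod_{r=i}^jF(x_r)$ times the power series $F_s(x_s)/F(x_s)$.
The symmetric factor commutes with the slide, and the formulas above give the image of each term $x_s^d$ of the series.

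Work modulo the ideal generated by $x_i^{\ell+1},\dots,x_j^{\ell+1}$.
Only the terms with $d\leq\ell^2$ matter.
The image of each is, up to sign, a coefficient of
\[
\prod_{r=i}^j\frac{1+tx_r}{1-t'x_r},
\]
which modulo the ideal is a polynomial of degree at most $\ell^2$ in each of $t$ and $t'$.
We extract the coefficient by interpolation at integer values of $t$ and $t'$.
This shows that the result of the slide is congruent to a linear combination of $(\ell^2+1)^2$ products $\prod_{r=i}^j\widetilde F(x_r)$.
Here $\widetilde F$ is the truncation of $F(x)(1+tx)/(1-t'x)$ to degree $\ell$.
The operators $B_r$ do not raise the largest exponent of a monomial.
Hence both sides have degree at most $\ell$ in each variable, and the congruence is an equality.
The number of runs has grown by at most two.

A general slide is a composition of at most $m$ slides of this kind, one for each run that it crosses.
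\end{proof}

\subsection{Ordered integrals}
The last ingredient is a consequence of de Bruijn's formula \cite{deBruijn}.
In exterior notation, that formula states that a $1$-form $X(t)$ satisfies
\[
\int_{a<t_1<\dots<t_{2n}<b}X(t_1)\wedge\dots\wedge X(t_{2n})=\frac{\omega^n}{n!},\qquad \omega=\int_{a<t<t'<b}X(t)\wedge X(t').
\]

\begin{lemma}\label{lem:integral}
Fix $m$.
Let $(P_{rj})$ be an $\ell\times\ell$ matrix over $\bQ[t]$ whose sequence of rows has at most $m$ runs.
Then the integral of $\det[P_{rj}(t_r)]$ over $0<t_1<\dots<t_\ell<1$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Split $[\ell]$ into $m'\leq2m$ intervals of odd lengths $2n_s+1$, on each of which the row is constant.
Regard the row of the $s$-th interval as a $1$-form $X_s(t)$.
Fix the value $\tau_s$ of the last variable of this interval, and put $\tau_0=0$.
Integrating over the other variables gives the top coefficient of
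\[
\bigwedge_{s=1}^{m'}\frac{\omega_s^{n_s}}{n_s!}\wedge X_s(\tau_s),\qquad \omega_s=\int_{\tau_{s-1}<t<t'<\tau_s}X_s(t)\wedge X_s(t').
\]
Adjoin new generators $e'_1,\dots,e'_{m'}$ to the exterior algebra.
Up to the sign $(-1)^{\binom{m'}2}$, this top coefficient is the coefficient of $\prod_su_s^{n_s}$ in the Pfaffian of the $2$-form $\sum_s\bigl(u_s\omega_s+X_s(\tau_s)\wedge e_s'\bigr)$.
That Pfaffian is a polynomial of polynomially bounded degree in the $2m'$ variables $u_s,\tau_s$.
We compute it by interpolation from Pfaffians of rational matrices, and then integrate over $0<\tau_1<\dots<\tau_{m'}<1$.
\end{proof}

\begin{theorem}\label{thm:algorithm}
For each fixed $k$, the number $\sct(\alpha)$ can be computed in polynomial time for all compositions $\alpha$ of defect at most $k$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:factorization} and \ref{lem:kernels}, we have $A_\alpha=\cK_Hx^{\alpha^+}$, where $H$ is obtained from $H_I$ by a bounded number of slides.
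Apply Lagrange interpolation at the nodes $1,\dots,\ell+1$ to $H_I$, in the at most $2k$ variables $x_e$ and $1/y_e$ with $e\notin I$.
The Lagrange polynomials have nonzero constant terms, so this writes $H_I$ as a linear combination of simple products of order $k+1$.
A bounded number of applications of Lemma~\ref{lem:slide} then writes $H$, in polynomial time, as a linear combination of simple products of bounded order.

Consequently $VA_\alpha$ is an explicit linear combination of determinants
\begin{equation}\label{eq:determinant}
\det\bigl[F_r(x_r)\,G_{\ell+1-j}(1/x_r)\,x_r^{\alpha^+_j}\bigr]_{r,j\in[\ell]},
\end{equation}
in which the sequence $(F_r)$ has boundedly many runs.
Let $\hat g$ be the linear functional $x^\beta\mapsto g(\beta)/|\beta|!$, taken to be zero unless all $\beta_r\geq1$.
By Theorem~\ref{thm:formula} and homogeneity, $\sct(\alpha)=|\alpha|!\,\hat g(VA_\alpha)$.
By \eqref{eq:g},
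\[
\hat g(x^\beta)=\int_{0<t_1<\dots<t_\ell<1}\prod_r\frac{t_r^{\beta_r-1}}{(\beta_r-1)!},
\]
where a factor with $\beta_r\leq0$ is read as zero.
So the value of $\hat g$ on \eqref{eq:determinant} is an integral to which Lemma~\ref{lem:integral} applies.
\end{proof}

\section{Three families of shapes and the permanent}\label{sec:permanent}
Call $c=(c_v)_{v\in\sgrp{\ell}}$ an \emph{admissible family} if each $c_v$ is a rational Laurent polynomial in $x_1,\dots,x_\ell$, homogeneous of degree zero, with all exponents between $-\ell$ and $\ell$.
Each formula in Corollary~\ref{cor:two families} and Theorem~\ref{thm:fibonacci formula} has the form $g(\sum_vc_vx^{z_v})$ for an admissible family $c$.
In each case $z$ ranges over the compositions with a given pattern, and $c$ does not depend on $z$.

\subsection{Rational continuation}
For $d\in\bZ$, let $z^{\overline d}=\Gamma(z+d)/\Gamma(z)$.
This is a rational function of $z$, asymptotic to $z^d$.
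Define
\begin{equation}\label{eq:R}
R_c(z)=\sum_{v\in\sgrp{\ell}}\ \sum_{d\in\bZ^\ell}\bigl([x^d]c_v\bigr)\prod_{r=1}^{\ell}\frac{1}{z_{v(r)}^{\overline{d_r}}\ \sum_{j\leq r}(z_{v(j)}+d_j)}.
\end{equation}
If all $z_j$ are integers greater than $\ell$, then \eqref{eq:g} gives
\[
g\Bigl(\sum_vc_vx^{z_v}\Bigr)=\frac{|z|!}{\prod_j(z_j-1)!}\,R_c(z).
\]
An oracle for the number of tableaux thus evaluates $R_c$ on a cone.
The next lemma lets us leave that cone.

\begin{lemma}\label{lem:continuation}
Let $c$ be admissible and let $w\in\sgrp{\ell}$.
Suppose that an oracle returns $R_c(z)$ for each $z\in\bZ^\ell$ with distinct entries greater than $\ell$ and with pattern $w$.
Given $a,\theta\in\bZ^\ell$ with entries of absolute value at most $\Lambda$, we can compute
\[
R_c(a+T\theta+\eta\one)\in\bQ(T,\eta)
\]
in time polynomial in $\ell$ and $\Lambda$, querying only vectors with polynomially bounded entries.
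\end{lemma}
\begin{proof}
Substitute $z=a+T\theta+\eta\one+s\,(w(1),\dots,w(\ell))$ in \eqref{eq:R}.
The denominator of each summand is a product of distinct forms $n_0+n_1T+n_2\eta+n_3s$, with integers $|n_i|\leq\ell(\Lambda+\ell)$ and $n_2\geq1$.
Let $\Pi$ be the product of all such forms.
Its degree $\delta$ is polynomially bounded, and $\Pi R_c$ is a polynomial in $T,\eta,s$ of degree at most $\delta$.

If $T,\eta\in\{0,\dots,\delta\}$ and $s$ is an integer exceeding $2\Lambda(\delta+1)+\ell$, then $z$ is a legal query.
So we can find $\Pi R_c$ by interpolation.
Finally put $s=0$, which annihilates no factor of $\Pi$.
\end{proof}

\subsection{Poles of highest order}
We apply this to vectors $\theta$ of the following kind.
Among the entries of $\theta$ are $q$ \emph{pairs} $\pm b_1,\dots,\pm b_q$, where the $b_i$ are distinct positive integers.
All other entries, called \emph{free}, exceed $b_1+\dots+b_q$.
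Say that $v\in\sgrp{\ell}$ is \emph{paired} if $\theta_{v(2i-1)}+\theta_{v(2i)}=0$ for all $i\in[q]$.
For such $v$ put
\[
\pi(v)=\prod_{r\in[\ell]\setminus\{2,4,\dots,2q\}}(\theta_{v(1)}+\dots+\theta_{v(r)})\neq0.
\]
Let $\hat x$ be the sequence with $\hat x_j=\zeta_i/\theta_j$ if $\theta_j=\pm b_i$, and $\hat x_j=1/\theta_j$ if $\theta_j$ is free.
Here $\zeta_1,\dots,\zeta_q$ are variables.

\begin{lemma}\label{lem:poles}
Given $t\in\bZ^q$, choose $a\in\bZ^\ell$ so that its two entries at the positions of $\pm b_i$ have sum $-t_i$, for each $i$.
Then
\begin{align}
\lim_{T\to\infty}\lim_{\eta\to0}T^{\ell-q}\eta^q\,R_c(a+T\theta+\eta\one)&=\frac{1}{2^qq!}\sum_{v\text{ paired}}\frac{[\zeta^t]\,c_v(\hat x_v)}{\pi(v)},\label{eq:fine}\\
\lim_{\eta\to0}\lim_{T\to\infty}T^{\ell}\eta^q\,R_c(T\theta+T\eta\one)&=\frac{1}{2^qq!}\sum_{v\text{ paired}}\frac{c_v(\hat x_v)|_{\zeta=\one}}{\pi(v)}.\label{eq:coarse}
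\end{align}
\end{lemma}
\begin{proof}
A nonempty set of entries of $\theta$ with sum zero contains no free entry and has at least two elements.
So at most $q$ of the partial sums of $\theta_v$ vanish, with equality exactly when $v$ is paired.

For \eqref{eq:fine}, consider the summand $(v,d)$ of \eqref{eq:R} over $\bQ(T)$.
The factors $z_j^{\overline{d}}$ are finite and nonzero at $\eta=0$, since $\theta_j\neq0$.
The $r$-th partial sum vanishes at $\eta=0$ only if the $r$-th partial sums of both $\theta_v$ and $a_v+d$ vanish, and it then equals $r\eta$.
So the pole at $\eta=0$ has order at most $q$.
The order is $q$ exactly when $v$ is paired and $x^d$, evaluated at $\hat x_v$, has degree $t_i$ in each $\zeta_i$.
In that case the vanishing factors have product $2^qq!\,\eta^q$.
As $T\to\infty$, the other partial sums are together asymptotic to $T^{\ell-q}\pi(v)$.
The product of the $z_{v(r)}^{\overline{d_r}}$ tends to $\prod_r\theta_{v(r)}^{d_r}$, because $\sum_rd_r=0$.
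This proves \eqref{eq:fine}.

In \eqref{eq:coarse}, the inner limit of the summand $(v,d)$ is its coefficient times
\[
\eta^q\prod_r\frac{(\theta_{v(r)}+\eta)^{-d_r}}{\theta_{v(1)}+\dots+\theta_{v(r)}+r\eta}.
\]
As $\eta\to0$, only the paired $v$ survive, and they contribute the stated amount.
\end{proof}

By Lemma~\ref{lem:continuation}, the oracle lets us compute the right sides of \eqref{eq:fine} and \eqref{eq:coarse} exactly.
The time is polynomial in $\ell$ and in the entries of $\theta$ and $t$.

\subsection{Prescribing power sums}
For a finite set $\Phi$ of integers, put
\[
W_\Phi(\xi)=\prod_{\phi\in\Phi}(1-\phi^2\xi).
\]

\begin{lemma}\label{lem:alphabet}
Let $K,\Lambda\geq1$, and let $p>2K$ be prime.
In time polynomial in $p$ and $\Lambda$, we can find a set $\Phi$ of polynomially bounded integers greater than $\Lambda$, each congruent modulo $p$ to a member of $[K]$, that meets either one of the following requirements.
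\begin{enumerate}
\item The power sums $\sum_{\phi\in\Phi}\phi^{2k}$, for $k\in[K]$, take prescribed values modulo $p$.
\item Suppose that $K=(d+1)e$, and let $f_1,\dots,f_e$ be prescribed linear functionals on the polynomials over $\bF_p$ of degree at most $d$.
Then $[\xi^{(d+1)j}]\,W_\Phi P=f_j(P)$ in $\bF_p$, for all $j\in[e]$ and all such polynomials $P$.
\end{enumerate}
In the second requirement, $W_\Phi$ may be replaced by $W_\Phi^2$.
\end{lemma}
\begin{proof}
The squares $1^2,\dots,K^2$ are distinct and nonzero modulo $p$, so the matrix $(j^{2k})_{j,k\in[K]}$ is invertible over $\bF_p$.
We can therefore solve for multiplicities $0\leq m_j<p$ such that the sums $\sum_jm_jj^{2k}$ take the prescribed values.
Let $\Phi$ consist of the $m_j$ smallest integers above $\Lambda$ that are congruent to $j$, for each $j$.

The second requirement prescribes the coefficients of $\xi,\dots,\xi^K$ in $W_\Phi$ or $W_\Phi^2$, each exactly once.
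Since $K<p$ and $p$ is odd, taking logarithms modulo $\xi^{K+1}$ converts it into a requirement of the first kind.
\end{proof}

For the rest of this section, $M$ is an $n\times n$ matrix of zeros and ones.
For $i\in[n]$, let $f_i$ be the linear functional
\[
f_i(P)=\sum_{j=1}^nM_{ij}P(j).
\]

\subsection{Decreasing shapes}

\begin{theorem}\label{thm:decreasing hard}
Computing $\sct(\alpha)$ for strictly decreasing $\alpha$ is $\SP$-complete.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:two families}, the family has $c_v=V$ for the identity and $c_v=0$ otherwise.
Let $\Phi=\{\phi_1,\dots,\phi_h\}$ be a set of integers greater than $n^2$, and take
\[
\theta=(1,-1,\dots,n,-n,\phi_1,\dots,\phi_h).
\]
With $\xi_i=(\zeta_i/i)^2$, we have
\[
V(\hat x)=2^n\prod_{i<j}(1-\phi_j/\phi_i)\ \prod_{i<j}(1-\xi_i/\xi_j)^2\ \prod_{i=1}^nW_\Phi(\xi_i).
\]
The first two factors form a known nonzero constant, and the third is $\Delta(\xi)^2$ divided by a monomial.
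So \eqref{eq:fine} lets us compute the integer
\begin{equation}\label{eq:hankel}
[\xi^t]\ \Delta(\xi_1,\dots,\xi_n)^2\prod_{i=1}^nW_\Phi(\xi_i)
\end{equation}
for any polynomially bounded $t$ and $\Phi$.

Let $p>4n^2$ be prime.
The polynomial $\Delta^2$ has degree $d=2n-2$ in each variable.
Choose $\Phi$ by Lemma~\ref{lem:alphabet} for the functionals $f_1,\dots,f_n$, and put $t_i=(d+1)i$.
Modulo $p$, the number \eqref{eq:hankel} equals
\[
\sum_{j_1,\dots,j_n\in[n]}M_{1j_1}\cdots M_{nj_n}\,\Delta(j_1,\dots,j_n)^2=\Delta(1,\dots,n)^2\per(M).
\]
The factor $\Delta(1,\dots,n)$ is a unit modulo $p$, so we have found $\per(M)$ modulo $p$.
\end{proof}

\subsection{Two-block shapes}

\begin{theorem}\label{thm:two-block hard}
Computing $\sct(\alpha)$ for compositions with distinct parts and a two-block pattern is $\SP$-complete.
\end{theorem}
\begin{proof}
Use the second family of Corollary~\ref{cor:two families}, with blocks of sizes $2m$ and $2n+h$.
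Let $\Phi=\{\phi_1,\dots,\phi_h\}$ consist of integers greater than $(m+n)^2$, and take
\[
\theta=(1,-1,\dots,m+n,-(m+n),\phi_1,\dots,\phi_h).
\]
Put $\xi_i=(\zeta_i/i)^2$ for $i\in[m]$, and $\omega_j=((m+j)/\zeta_{m+j})^2$ for $j\in[n]$.
For every $v$ that preserves the blocks, $c_v(\hat x_v)$ is $\sgn(v)$ times
\begin{equation}\label{eq:resultant}
\prod_{i=1}^m\prod_{j=1}^n(1-\xi_i\omega_j)^2\ \prod_{i=1}^mW_\Phi(\xi_i).
\end{equation}
Reversing a pair changes the signs of both $\sgn(v)$ and $\pi(v)$, and permuting the pairs changes neither.
So the sum of $\sgn(v)/\pi(v)$ over the paired $v$ that preserve the blocks is $m!\,n!\,2^{m+n}/(m+n)!$ times the left side of \eqref{eq:schur}.
This is a known nonzero number.
By \eqref{eq:fine}, we can therefore compute any coefficient of \eqref{eq:resultant}.

Let $K_0=n(2n+1)$, and let $p>2(2n+1)(n+K_0)$ be prime.
We use Lemma~\ref{lem:alphabet} twice, with $d=2n$.
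First choose a set $\Psi$ such that, modulo $p$,
\[
[\omega^{(2n+1)j}]\,W_\Psi(\omega)^2P(\omega)=P''(1/j)
\]
for $j\in[n]$ and $\deg P\leq2n$.
Put $m=n+|\Psi|$.
To $\xi_1,\dots,\xi_n$ assign the functionals $f_1,\dots,f_n$.
To the remaining $\xi_i$ assign evaluation at $\psi^2$, one for each $\psi\in\Psi$.
Modulo $p$ there are at most $n+K_0$ different functionals here.
So we can choose $\Phi$ and exponents $t_i$ such that multiplying by $W_\Phi(\xi_i)$ and extracting $\xi_i^{t_i}$ applies the functional assigned to $\xi_i$.

Modulo $p$, the coefficient of $\xi^t\prod_j\omega_j^{(2n+1)j}$ in \eqref{eq:resultant} is then
\[
\sum_{J\in[n]^n}M_{1J_1}\cdots M_{nJ_n}\prod_{j=1}^n\bigl(P_J^2\bigr)''(1/j),\qquad P_J(\omega)=\prod_{i=1}^n(1-J_i\omega).
\]
If some $j$ occurs twice in $J$, then $P_J^2$ vanishes to order at least four at $1/j$, and the term is zero.
Otherwise $J$ is a permutation and $P_J=\prod_j(1-j\omega)$.
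The product over $j$ is then $\prod_j2P_J'(1/j)^2$, a unit modulo $p$ that does not depend on $J$.
So we have found $\per(M)$ modulo $p$.
\end{proof}

\subsection{Fibonacci shapes and truncated shapes}
Here we take the limits in the other order, and arrive at a monomial symmetric polynomial.
Other monomial symmetric polynomials were shown to be hard in the algebraic model by Curticapean, Limaye and Srinivasan \cite{CLS}.

\begin{theorem}\label{thm:fibonacci hard}
Both of the following problems are $\SP$-complete.
\begin{enumerate}
\item Computing $\sct(\alpha)$ for compositions with distinct parts and a Fibonacci pattern.
\item Counting the standard Young tableaux of a truncated shape.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:fibonacci formula}, the two oracles give access to the families \eqref{eq:c fibonacci} with $\varepsilon=1$ and $\varepsilon=0$.
We treat them together.
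Let $q>K\geq1$ and $\ell=2q+1$, and take
\[
Q=\{2i: q-K\leq i\leq q-1\},\qquad \theta=(U,b_1,-b_1,\dots,b_q,-b_q),
\]
where $U$ is free.
A paired $v$ puts $U$ last, and lists the pairs in some order $\sigma\in\sgrp{q}$.
As before, $\sgn(v)/\pi(v)$ is the same for all paired $v$, and it equals $\pm1/(Ub_1\cdots b_q)$.
At $x=\hat x_v$ and $\zeta=\one$, the factor of \eqref{eq:c fibonacci} indexed by $2i$ is
\[
\frac{\theta_1\cdots\theta_{2i}}{(-1)^i\,b_{\sigma(1)}^2\cdots b_{\sigma(i)}^2}-\varepsilon=U\,C_i\,b_{\sigma(i+1)}^2\cdots b_{\sigma(q)}^2-\varepsilon.
\]
Here $C_i$ is a known nonzero number, independent of $U$ and $\sigma$.
So $U$ times the right side of \eqref{eq:coarse} is a polynomial of degree $K$ in $U$, which we find by interpolation.
Its leading coefficient is a known nonzero multiple of
\[
\mathsf{m}=\sum_{i_1,\dots,i_K\in[q]\text{ distinct}}b_{i_1}^{2}\,b_{i_2}^{4}\cdots b_{i_K}^{2K}.
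\]
Thus we can compute $\mathsf{m}$ exactly, for any distinct, positive, polynomially bounded $b_1,\dots,b_q$.

Put $\mu_k=\sum_ib_i^{2k}$, and write $\Sigma(S)$ for the sum of a set $S$.
M\"obius inversion on set partitions gives
\begin{equation}\label{eq:mobius}
\mathsf{m}=\sum_{\mathcal{P}}\ \prod_{S\in\mathcal{P}}(-1)^{|S|-1}(|S|-1)!\ \mu_{\Sigma(S)},
\end{equation}
where $\mathcal{P}$ runs over the set partitions of $[K]$.
Let $p>2K^3$ be prime.
By Lemma~\ref{lem:alphabet}, we can give $\mu_1,\dots,\mu_{K^2}$ any values modulo $p$.
Adjoining multiples of $p$ to the $b_i$ ensures $q>K$ without changing these values.
So we can evaluate the right side of \eqref{eq:mobius} at any point over $\bF_p$.

Now let $L=2n(2n+1)$ and $K=L+n(2n+1)$.
For $i,j\in[n]$, put
\[
r_i=L+i,\qquad s_j=L+(2n+1)j,
\]
and let $Z\subseteq[K]$ be the set of these $2n$ numbers.
Any two members of $Z$ have sum greater than $K$, and any three have sum greater than $2K$.
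The sums $r_i+s_j$ are distinct, and none of them is a sum of two $r$'s or of two $s$'s.
With a parameter $u$, set
\[
\mu_k=\begin{cases}u^{K^2}&\text{if }k\in[K]\setminus Z,\\ M_{ij}\,u^{k}&\text{if }k=r_i+s_j,\\ 0&\text{otherwise.}\end{cases}
\]

Consider a partition $\mathcal{P}$ that contributes to \eqref{eq:mobius}, and call a block \emph{small} if its sum is at most $K$.
Every small block contains an element outside $Z$, so there are at most $K-2n$ small blocks.
If there are fewer, then the term has degree at most $K^2(K-2n)$ in $u$.
If there are exactly $K-2n$, then the other blocks lie in $Z$, and the degree is at most
\[
\delta=K^2(K-2n)+\Sigma(Z).
\]
Equality holds precisely when the small blocks are the singletons outside $Z$ and the other blocks are pairs $\{r_i,s_j\}$.
Hence \eqref{eq:mobius} is a polynomial in $u$ of degree at most $\delta<p$, and its coefficient of $u^\delta$ is $(-1)^n\per(M)$.
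Interpolation over $\bF_p$ gives $\per(M)$ modulo $p$.
\end{proof}

Order the cells of a truncated shape componentwise.
Two comparable cells are joined inside the shape by a path going right and then down, so the linear extensions are the standard Young tableaux.

\begin{corollary}
Counting linear extensions is $\SP$-complete for posets of dimension at most two whose Hasse diagram is a subgraph of the square grid.
\end{corollary}

\section{Permutation classes and the dichotomy}\label{sec:dichotomy}
It remains to see that the three hard families are unavoidable.

\begin{lemma}\label{lem:ramsey}
A permutation class of unbounded defect contains all decreasing permutations, all two-block permutations, or all Fibonacci permutations.
\end{lemma}
\begin{proof}
Fix $m\geq2$, and let $w$ be a member of the class with very large defect.
Deleting the entries of a maximal family of disjoint inversions leaves an increasing sequence.
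So $w$ has very many disjoint inversions $(p_i,q_i)$, where $p_i<q_i$, $w(p_i)>w(q_i)$ and $p_1<p_2<\cdots$.
Color each pair $i<j$ by the relative order of its four positions and the relative order of its four values.
By Ramsey's theorem, we may assume that there are $2m$ inversions and that all pairs have the same color.

The entries at the positions $p_i$ then form a monotone subsequence of $w$, and so do those at the positions $q_i$.
If either subsequence is decreasing, then the class contains $m\cdots21$.
Otherwise both are increasing, and one of the following holds for all $i<j$.
\begin{enumerate}
\item $p_j<q_i$. Since $w(p_j)>w(p_i)>w(q_i)$, the positions $p_{m+1},\dots,p_{2m}$ and $q_1,\dots,q_m$ carry the two-block pattern with blocks of size $m$.
\item $q_i<p_j$ and $w(p_i)>w(q_j)$. Then the positions $p_1,\dots,p_m$ and $q_{m+1},\dots,q_{2m}$ carry the same pattern.
\item $q_i<p_j$ and $w(p_i)<w(q_j)$. Then the class contains $2143\cdots(2m)(2m-1)$.
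\end{enumerate}
One of the three patterns occurs for infinitely many $m$, and the class then contains the whole corresponding family.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\cC$ be a permutation class, and consider the problem of computing $\sct(\alpha)$ for compositions with $\pat(\alpha)\in\cC$.
If the defect is bounded on $\cC$, then the problem can be solved in polynomial time.
Otherwise it is $\SP$-complete, even for compositions with distinct parts.
\end{theorem}
\begin{proof}
The first assertion is Theorem~\ref{thm:algorithm}.
The second follows from Lemma~\ref{lem:ramsey} and Theorems~\ref{thm:decreasing hard}, \ref{thm:two-block hard} and \ref{thm:fibonacci hard}.
\end{proof}

\section{Final remarks}
\begin{enumerate}
\item The number $\sct(\alpha)$ is the dimension of the $0$-Hecke module of \cite{TvW}, so Theorem~\ref{thm:dichotomy} also classifies the complexity of these dimensions.
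Composition tableaux are the permuted composition tableaux \cite{TvW-2} whose type is the identity.
Counting the latter by shape and type is therefore $\SP$-complete too.
For the reverse type the hook-length formula applies \cite{CKNO}, and we do not know where the boundary lies among the types in between.

\item The dichotomy concerns families defined by the relative order of the parts.
A hard class can contain easy subfamilies cut out by equations.
For instance, rectangles have decreasing pattern and are counted by the hook-length formula.

\item The exponent in Theorem~\ref{thm:algorithm} grows rapidly with $k$, and we do not know whether it can be made independent of $k$.
Our results also leave open whether $\sct(\alpha)$ can be approximated efficiently.
\end{enumerate}

\end{document}
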